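\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\bd}{\partial}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tSig}{\widetilde{\Sigma}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Girth in a Subsurface and Euler's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jerdonek proved that, among the essential closed curves in a compact surface on the boundary of a handlebody, some simple curve has the least girth. We give a short proof. We lift a disc to the universal cover, turn its boundary into a planar graph, and average over the faces. No disc system is needed. The count also shows that when the least girth is three or more, every curve attaining it is homotopic to a simple one.
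\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{introduction}

Let $S$ be a compact surface in the boundary $\Sigma$ of an orientable handlebody $H$. Can a curve in $S$ avoid the discs of $H$ more efficiently by crossing itself? Jerdonek~\cite{Je} showed that it cannot. We give a shorter proof of his theorem.

Call a closed curve in $\Sigma$ \emph{essential} if it does not contract in $\Sigma$. Call a properly embedded disc in $H$ essential if its boundary is. For a closed curve $\gamma$ and an essential disc $D$, write $\gamma\wedge D$ for the least number of points in which a curve homotopic to $\gamma$ in $H$ meets $D$ transversely. The least value of $\gamma\wedge D$, as $D$ varies, is the \emph{girth} of $\gamma$.

\begin{maintheorem}[\textbf{Theorem~\ref{main theorem}}]
Let $S$ be a compact surface in the boundary of a handlebody $H$. Given an essential closed curve $\gamma$ in $S$ and an essential disc $D$, there are an essential simple closed curve $\delta$ in $S$ and an essential disc $E$ with $|\delta\cap E|\leq\gamma\wedge D$.
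\end{maintheorem}

Choose $\gamma$ and $D$ to minimize $\gamma\wedge D$. Then $\delta$ has the least girth of any essential closed curve in $S$. This is \cite[Theorem~8.1]{Je}, which was proved there as a test case of the Girth Conjecture for Heegaard splittings. One might instead allow all curves that do not contract in $S$. This makes a difference only if some component of $\bd S$ contracts in $\Sigma$ but not in $S$, and that component is then a simple curve of girth zero.

Both Jerdonek's proof and ours reduce to the case where $S$ is incompressible and filled by $\gamma$. Both then look for a disc that meets $S$ in few arcs. Put $n=\gamma\wedge D$. Jerdonek finds a disc with at most $|\chi(S)|+n+1$ arcs. He fixes a locally minimal disc system, replaces $D$ by a subordinate disc or a pair of half-discs, and analyzes by cases the resulting maps of roads, countries, and continents \cite[Sections~6, 8, and~9]{Je}. We know of no other earlier proof.

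We replace these constructions with one application of Euler's formula. The boundary of a lift of $D$ gives a planar graph with at most $n$ vertices of valence less than four. Some face of this graph has at most $\max(3,n)$ corners, and that face yields a disc with at most $\max(3,n)$ arcs. This is enough unless $\chi(S)=-1$ and $n\leq1$. In that case we average over the same faces, but count only the crossings with one component of $\bd S$. The bound $\max(3,n)$ does not involve $\chi(S)$, and this has a further consequence.

\begin{corollary}
\label{minimizers}
Let $S$ be a compact surface in $\Sigma$. Suppose the least girth of an essential closed curve in $S$ is three or more. Then every curve in $S$ with that girth is homotopic in $\Sigma$ to a simple closed curve.
\end{corollary}

Several supporting ideas come from \cite{Je}. They are the passage to a filled subsurface, the fact that a filling curve must cross certain arcs, band surgery in the universal cover, and the search for a simple curve among few arcs. We prove what we need of each. The face count is of the kind used in small cancellation theory \cite[Chapter~V]{LS}. We quote only the Loop Theorem, Dehn's Lemma, the structure theorem for groups acting on trees, and Nielsen's theorem on the one-holed torus. Each is stated where it is used.

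Section~\ref{lifts} collects two standard facts about the universal cover of $H$. Section~\ref{maintheorem} derives the Main Theorem and Corollary~\ref{minimizers} from the face count. The count itself is Lemma~\ref{main lemma}, which occupies Section~\ref{mainlemma}.

\section{Lifts, Trees, and Discs}
\label{lifts}

In this section we read intersection numbers in the universal cover $\tH$ of $H$, and we turn closed curves in its boundary into embedded discs. All curves are smooth or piecewise smooth, and all counted intersections are transverse.

Write $\tSig$ for $\bd\tH$. Every compact subset of $\tSig$ lies in the boundary of a ball made of finitely many fundamental domains. So $\tSig$ is \emph{planar}. The essential closed curves in $\tSig$ are the lifts of the essential closed curves in $\Sigma$ that contract in $H$.

Let $D$ be an essential disc, and fix a lift $\tD$. The lifts of $D$ are the edges of a dual tree $T$. The group $\pi_1(H)$ acts on $T$ without inversions and with trivial edge stabilizers. The \emph{translation length} of an element is the least distance by which it moves a vertex. A \emph{lift} of a closed curve $\gamma:\R/\Z\to H$ is a map $\R\to\tH$ covering it, taken up to integer shifts of $\R$. A lift \emph{crosses} $\tD$ if its two ends lie on opposite sides of $\tD$.

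\begin{lemma}[cf.\ {\cite[Lemma~2.1]{Je}}]
\label{wedge}
Let $\gamma$ be a closed curve in $H$, and let $D$ be an essential disc. Then $\gamma\wedge D$ equals the translation length of $\gamma$ on $T$. It also equals the number of lifts of $\gamma$ that cross $\tD$.
\end{lemma}

\begin{proof}
All three numbers are homotopy invariants, so assume $|\gamma\cap D|=\gamma\wedge D$. A lift of $\gamma$ traces a path in $T$ with $|\gamma\cap D|$ edges per period. The lifts of $D$ cut $\tH$ into simply connected pieces, so a backtrack would give a subarc of $\gamma$ that could be pushed across $D$. Hence the path is constant or is an axis. This gives the first equality. It also shows that each lift of $\gamma$ meets $\tD$ at most once. The points of $\gamma\cap D$ then correspond to the lifts that cross $\tD$.
\end{proof}

Let $\Lambda$ be a union of disjoint simple closed curves in $\Sigma$. Write $\Lambda\wedge D$ for the sum of $a\wedge D$ over the components $a$ of $\Lambda$. Write $\mu(\Lambda)$ for the least value of $|E\cap\Lambda|$ over all essential discs $E$.

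The next lemma is a known form of the Loop Theorem; see \cite[Lemma~4.2]{Je} and \cite[Lemma~3.1]{CR}. We prove it with a shortest curve, in the manner of Maskit~\cite{Ma} and Meeks and Yau~\cite{MY}.

\begin{lemma}
\label{loop}
Let $\Lambda$ be a union of disjoint simple closed curves in $\Sigma$. If an essential closed curve in $\tSig$ meets the preimage of $\Lambda$ in $p$ points, then $\mu(\Lambda)\leq p$.
\end{lemma}

\begin{proof}
Choose a thin product neighborhood $\Lambda\times(-1,1)$ with second coordinate $t$, so that the given curve crosses it in $p$ arcs on which $t$ is monotone. Let $\phi(t)\geq0$ be a bump function of integral one, and let $g_0$ be any metric on $\Sigma$. Give $\Sigma$ the metric $\epsilon g_0+\phi(t)^2dt^2$. For small $\epsilon$, the given curve has length less than $p+1$.

Let $c$ be a shortest essential closed curve in $\tSig$. It exists because $\Sigma$ is compact, and it is a geodesic. Its length is at least the average, with weight $\phi$, of the number of times its projection meets $\Lambda\times\{t\}$. So the projection meets some $\Lambda\times\{t\}$ transversely in at most $p$ points. By Dehn's Lemma \cite[Chapter~4]{He}, a simple closed curve in $\Sigma$ that contracts in $H$ bounds an embedded disc. It therefore suffices to show that $c$ embeds in $\Sigma$.

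The curve $c$ is simple. Otherwise it splits into two shorter loops, and one of them is essential. Suppose $c$ meets its image $c'$ under a nontrivial deck transformation. The deck group is torsion-free, so $c'\neq c$. The two geodesics then cross transversely, and by planarity they cross at least twice. Two crossing points cut $c$ and $c'$ into four arcs. Say the shortest arc $u$ lies in $c$, and let $v$ and $w$ be the arcs of $c'$. The loops $u\cup v$ and $u\cup w$ are no longer than $c'$, and at least one is essential. Rounding a corner of that loop gives a shorter essential curve, a contradiction.
\end{proof}

\section{Main Theorem}
\label{maintheorem}

In this section we prove the following theorem, assuming Lemma~\ref{main lemma}.

\begin{theorem}[\textbf{Main Theorem}]
\label{main theorem}
Let $S$ be a compact surface in the boundary of a handlebody $H$. Given an essential closed curve $\gamma$ in $S$ and an essential disc $D$, there are an essential simple closed curve $\delta$ in $S$ and an essential disc $E$ with $|\delta\cap E|\leq\gamma\wedge D$.
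\end{theorem}

Two definitions and two lemmas come first. Suppose $S$ is connected. Call $S$ \emph{incompressible} if $\pi_1(S)$ injects into $\pi_1(H)$. An essential closed curve \emph{fills} $S$ if it cannot be homotoped in $S$ into a connected subsurface of larger Euler characteristic.

\begin{lemma}[cf.\ {\cite[Lemma~8.6]{Je}}]
\label{arcs}
Let $S$ be a compact connected orientable surface with boundary, other than a disc. Take $m$ disjoint properly embedded arcs in $S$. Some simple closed curve that does not contract in $S$ meets these arcs in at most $\max(0,m+\chi(S))$ points.
\end{lemma}

\begin{proof}
Cut $S$ along the arcs. If some piece is not a disc, take the curve in that piece. Otherwise there are $m+\chi(S)$ pieces, and $S$ deformation retracts to the embedded graph dual to the arcs. This graph is not a tree. An embedded cycle in it visits each piece at most once.
\end{proof}

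\begin{lemma}
\label{rank two}
Let $S\subset\Sigma$ be connected and incompressible, with $\chi(S)=-1$. Suppose $\gamma$ fills $S$ and $\gamma\wedge D\leq1$. Then some component $a$ of $\bd S$ satisfies $a\wedge D\leq\frac14(\bd S\wedge D)$.
\end{lemma}

\begin{proof}
The group $G=\pi_1(S)$ is free of rank two and acts on $T$ with trivial edge stabilizers. We use Lemma~\ref{wedge} to read $\wedge D$ as translation length.

\textbf{Case 1: $S$ is a one-holed torus.} By the structure theorem \cite[Section~I.5.4]{Se}, $G$ is a free product of vertex stabilizers, one for each vertex of $T/G$, and infinite cyclic groups, one for each edge of $T/G$ outside a maximal tree. An element that moves a vertex to a neighbor may be taken as the generator attached to a loop of $T/G$. So either $G$ fixes a vertex or $\gamma$ lies in a cyclic free factor. By Nielsen~\cite{Ni}, a generator of a cyclic free factor of $G$ is freely homotopic to a simple closed curve in $S$. Since $\gamma$ cannot be homotoped into an annulus, $G$ fixes a vertex. Thus $\bd S\wedge D=0$.

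\textbf{Case 2: $S$ is a pair of pants.} Take a spine $\Theta$ of $S$ with two vertices joined by three edges $e_1,e_2,e_3$. Let $a_i$ be the component of $\bd S$ homotopic to the cycle that omits $e_i$. Map the universal cover of $\Theta$ equivariantly to $T$, sending vertices to vertices and edges to geodesics, possibly constant. Let $x_i$ be the length of the image of a lift of $e_i$. Choose the map to minimize $x_1+x_2+x_3$.

At a vertex, the images of two edges never begin with the same edge of $T$. Otherwise, moving the image of the vertex across that edge, equivariantly, would lower two of the $x_i$ by one and raise the third by at most one. So a reduced cycle in $\Theta$ that uses only edges with $x_i>0$ maps without backtracking. Its translation length is the sum of the $x_i$ along it.

The reduced cycle representing $\gamma$ has at least two edges, and $\gamma\wedge D\leq1$. So some $x_i$ vanishes, say $x_3$. Then $a_1\wedge D\leq x_2$ and $a_2\wedge D\leq x_1$. We are done if $x_1$ or $x_2$ is zero. Otherwise
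\[
a_3\wedge D=x_1+x_2\geq a_1\wedge D+a_2\wedge D,
\]
and one of $a_1$ and $a_2$ contributes at most a quarter of the total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem}]
Put $n=\gamma\wedge D$. Keep only the component of $S$ containing $\gamma$. Then $\chi(S)\leq0$, and we induct on $|\chi(S)|$. If a component of $\Sigma-S$ is a disc, add it to $S$ and use induction. An ambient isotopy then moves $\delta$ off the added disc. If $\gamma$ does not fill $S$, use induction on a smaller surface. So assume that $\pi_1(S)$ injects into $\pi_1(\Sigma)$ and that $\gamma$ fills $S$.

If $S$ is not incompressible, the Loop Theorem \cite[Chapter~4]{He} gives an embedded disc in $H$ whose boundary $\delta$ lies in $S$ and does not contract there. Take $E$ to be a parallel copy of this disc. So assume that $S$ is incompressible.

Put $b=\bd S\wedge D$. Lemma~\ref{main lemma} provides an integer $F\geq2$ such that
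\begin{equation}
\label{count}
b\leq4(F-2)+2n
\qquad\text{and}\qquad
F\,\mu(\Lambda)\leq2(\Lambda\wedge D)
\end{equation}
for every union $\Lambda$ of components of $\bd S$. Choose $E$ with $|E\cap\bd S|=\mu(\bd S)$. Then $\bd E\cap S$ consists of $m$ arcs, where $2m=\mu(\bd S)$. Taking $\Lambda=\bd S$ gives $mF\leq b\leq4(F-2)+2n$, which rearranges to
\[
(m-4)(F-2)\leq2(n-m).
\]
If $m\geq4$, the left side is nonnegative, and so $m\leq n$. Therefore
\begin{equation}
\label{few arcs}
m\leq\max(3,n).
\end{equation}

\textbf{Case 1: $\chi(S)=0$.} The curve $\gamma$ is homotopic to a nonzero power of a component $a$ of $\bd S$. By \eqref{count} and Lemma~\ref{wedge}, we have $\mu(a)\leq a\wedge D\leq n$. The theorem holds with $\delta=a$ and a disc realizing $\mu(a)$.

\textbf{Case 2: $\chi(S)\leq-2$, or $\chi(S)=-1$ and $n\geq2$.} By \eqref{few arcs}, we have $m+\chi(S)\leq\max(1,n)$. Lemma~\ref{arcs} gives an essential simple closed curve $\delta$ in $S$ with $|\delta\cap E|\leq\max(1,n)$.

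\textbf{Case 3: $\chi(S)=-1$ and $n\leq1$.} Take $a$ from Lemma~\ref{rank two}. By \eqref{count},
\[
F\,\mu(a)\leq b/2\leq2(F-2)+n<2F.
\]
Set $\delta=a$, and replace $E$ by a disc realizing $\mu(a)$. Then $|\delta\cap E|\leq1$.

\textbf{End of Cases 2 and 3.} We are done unless $n=0$ and $\delta$ meets $E$ exactly once. In that event, band two parallel copies of $E$ together along $\delta$. The new disc misses $\delta$, and its boundary cuts a one-holed torus from $\Sigma$. The genus of $H$ is at least two, since $\pi_1(H)$ contains the nonabelian group $\pi_1(S)$. So the new disc is essential.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{minimizers}]
Let $\gamma$ have the least girth $n\geq3$, and choose $D$ with $\gamma\wedge D=n$. Add discs and pass to subsurfaces, as above, until $\gamma$ fills $S$ and $\pi_1(S)$ injects into $\pi_1(\Sigma)$. Every simple closed curve in the new surface can be isotoped into the old one, so the essential ones have girth at least $n$. In particular, $S$ is incompressible. If $\chi(S)<0$, then \eqref{few arcs} and Lemma~\ref{arcs} give such a curve of girth less than $n$. So $S$ is an annulus, and $\gamma$ is homotopic to a power $a^r$ of its core. Then $n=|r|(a\wedge D)\geq|r|\,n$, so $|r|=1$.
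\end{proof}

\section{Main Lemma}
\label{mainlemma}

In this section we prove the inequalities~\eqref{count}. The curve $\gamma$ enters only through the following standard property of filling curves.

\begin{lemma}[cf.\ {\cite[Lemma~8.5]{Je}}]
\label{filling}
Let $\gamma$ fill a compact connected surface $S\subset\Sigma$. Let $\alpha$ be an arc in the universal cover of $S$ that joins two different boundary components. Then some lift of $\gamma$ has odd intersection number with $\alpha$.
\end{lemma}

\begin{proof}
This is clear for an annulus. Otherwise give $S$ a hyperbolic metric with geodesic boundary. Homotope $\gamma$ to a geodesic. It lies in the interior of $S$ because it fills. Straighten $\alpha$ as well, keeping its endpoints fixed. These homotopies do not change the parities. A lift of $\gamma$ that meets $\alpha$ now does so once and transversely.

Suppose no lift meets $\alpha$. Let $S'$ be a thin regular neighborhood of the image of $\gamma$, together with the components of its complement that are discs. Then $\alpha$ projects into a component $R$ of $S-S'$ that meets $\bd S$. If $R$ were an annulus, it would be a collar, and both ends of $\alpha$ would lie on the same boundary component upstairs. So $\chi(R)<0$. No component of $S-S'$ is a disc, and hence $\chi(S')>\chi(S)$. This is impossible, since $\gamma$ fills $S$.
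\end{proof}

\begin{lemma}[\textbf{Main Lemma}]
\label{main lemma}
Let $S\subset\Sigma$ be a compact, connected, incompressible surface filled by a curve $\gamma$. Let $D$ be an essential disc. Put $n=\gamma\wedge D$ and $b=\bd S\wedge D$. There is an integer $F\geq2$ such that
\[
b\leq4(F-2)+2n
\qquad\text{and}\qquad
F\,\mu(\Lambda)\leq2(\Lambda\wedge D)
\]
for every union $\Lambda$ of components of $\bd S$.
\end{lemma}

\begin{proof}
If $\mu(\bd S)=0$, then every $\mu(\Lambda)$ is zero, and any large $F$ will do. So assume $\mu(\bd S)>0$.

Call the components of the preimage of $S$ in $\tSig$ \emph{sheets}, and call their boundary components \emph{lines}. Since $S$ is incompressible, each sheet is a universal cover of $S$, and each line is a properly embedded copy of $\R$. By Lemma~\ref{loop}, every essential closed curve in $\tSig$ meets a line.

\textbf{Step 1: Tighten $\bd\tD$.} Start with $c=\bd\tD$, transverse to the lines. Its class in $H_1(\tSig;\Z/2)$ is nonzero. Otherwise it would bound a compact planar surface, which would be a disc.

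Suppose a line meets $c$ more than once. Take two points of $c$ that are consecutive on the line, and surger $c$ along a thin band around the segment between them. This removes two intersections with the lines. Repeat until each line meets $c$ at most once. Then discard the components of $c$ that meet no line. These are contractible, so none of our changes has altered the homology class.

Now $c$ is a nonempty union of disjoint simple closed curves. A lift of an essential curve in $S$ is a proper map of $\R$, so it has odd intersection number with $c$ exactly when it crosses $\tD$. By Lemma~\ref{wedge}, $c$ meets the preimage of each $\Lambda$ in exactly $\Lambda\wedge D$ points.

\textbf{Step 2: Form a graph.} Whenever a sheet meets $c$ in $k\geq1$ arcs, replace these arcs with a star in the sheet having $2k$ prongs and the same endpoints. The result is a finite graph $P$ in $\tSig$. Its vertices are the centers of the stars. Let $V$ be their number. The valences are even and add up to $b$, so $P$ has $b/2$ edges.

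A vertex of valence two comes from a sheet that meets $c$ in a single arc. This arc joins two different lines. By Lemma~\ref{filling}, some lift of $\gamma$ in that sheet has odd intersection number with $c$, and so crosses $\tD$. Only $n$ lifts cross $\tD$. Hence at most $n$ vertices have valence two, and
\[
b\geq4V-2n.
\]

\textbf{Step 3: Count the faces.} Let $c_1,\dots,c_F$ be the boundary curves of a thin regular neighborhood of $P$. The neighborhood is a nonempty planar surface with Euler characteristic $V-b/2$. Therefore
\[
F\geq2+b/2-V.
\]
Since $b\geq2V$, we have $F\geq2$. By Step~2, we also have $4(F-2)\geq2b-4V\geq b-2n$. This is the first inequality.

\textbf{Step 4: Average over the faces.} All valences are even, so every edge of $P$ lies on an embedded cycle. By planarity, the two sides of an edge belong to different curves $c_i$. A line that meets $P$ does so only once. It therefore meets exactly two of the $c_i$, once each.

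Every $c_i$ runs along some edge, and every edge crosses a line. So each $c_i$ crosses some properly embedded line exactly once, and is therefore essential. By Lemma~\ref{loop}, each $c_i$ meets the preimage of $\Lambda$ at least $\mu(\Lambda)$ times. Together the $c_i$ meet that preimage exactly $2(\Lambda\wedge D)$ times. This is the second inequality.
\end{proof}

\end{document}
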